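\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\title{Pointed plane spanners: a rubber band construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
We prove that every finite planar point set in general position has a pointed pseudotriangulation with stretch factor less than~$42$. This determines the smallest angle~$\alpha$ for which all such sets have crossing-free spanners of bounded stretch whose edges at each vertex fit in a wedge of angle~$\alpha$. The answer is~$\alpha = \pi$, and any smaller angle can force linear stretch. More generally, every connected plane graph can be replaced by a pointed plane graph on the same points, multiplying distances by at most~$21$ and total length by at most~$11$. The proof reroutes edges into the convex angles of short paths and then pulls them tight. It also gives pointed plane spanners of low weight, and pointed plane hop spanners of bounded range for unit disk graphs.
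\end{abstract}

\maketitle

\defn{Plane spanners}, first studied by L.~P.~Chew in~\cite{Chew}, are crossing-free networks which approximate all Euclidean distances in a point set. Throughout, $P$~is a set of~$n \ge 3$ points in the plane, no three on a line, and graphs on~$P$ are drawn with straight edges. Such a graph~$G$ is \defn{plane} if its edges do not cross. We write~$\wt(G)$ for its total edge length and~$d_G(p,q)$ for the Euclidean length of a shortest path from~$p$ to~$q$ in~$G$. The \defn{stretch} of~$G$ is the maximum of~$d_G(p,q)/|pq|$ over distinct~$p,q \in P$. G.~Xia proved in~\cite{Xia} that Delaunay triangulations have stretch less than~$1.998$. A central theme of the subject, surveyed by P.~Bose and M.~Smid in~\cite{BoseSmid}, is to decide which restrictions at the vertices are compatible with planarity and bounded stretch.

One such restriction comes from networks of directional antennas. Call~$G$ an \defn{$\alpha$-graph} if the edges at each vertex fit in a closed wedge of angle~$\alpha$ with apex at that vertex. When crossings are allowed, small angles suffice. P.~Carmi, M.~Katz, Z.~Lotker and A.~Ros\'en constructed connected $\pi/3$-graphs~\cite{CarmiKatzLotkerRosen}. R.~Aschner, M.~Katz and G.~Morgenstern~\cite{AschnerKatzMorgenstern} and R.~Aschner and M.~Katz~\cite{AschnerKatz} approximated unit disk graphs by $\pi/2$-graphs and $2\pi/3$-graphs with edges of bounded length. Without crossings, the best angle that we know from earlier work is~$3\pi/2$, given by the plane spanners of maximum degree~$4$ of N.~Bonichon, I.~Kanj, L.~Perkovi\'c and G.~Xia~\cite{BonichonKanjPerkovicXia}. Even a degree bound of~$3$ would only guarantee~$4\pi/3$.

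The angle~$\pi$ is of special interest. In general position, the $\pi$-graphs are the \defn{pointed} graphs, where each vertex has an angle larger than~$\pi$ containing no edge. The maximal pointed plane graphs are the \defn{pointed pseudotriangulations} studied by I.~Streinu in~\cite{Streinu}, see also the survey of G.~Rote, F.~Santos and I.~Streinu~\cite[Theorem~2.6]{RoteSantosStreinu}. They have~$2n-3$ edges and are minimally rigid. Their degrees and their weights were investigated in~\cite{Kettner} and~\cite{GudmundssonLevcopoulos}. To our knowledge, it was not known whether every point set has one whose stretch is bounded independently of~$n$.

In this paper, we answer this question positively and show that~$\pi$ is the exact threshold for plane spanners. The five sections contain the following results:
\begin{enumerate}[1.]
\item A family of disjoint curves between points of~$P$ becomes a pointed plane graph when it is pulled tight, provided that its ends satisfy a simple local condition.
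\item The edges of a plane graph can be rerouted so that this condition holds.
\item Every connected plane graph~$G$ can be replaced by a pointed plane graph~$H$ with~${d_H \le 21 \, d_G}$ and~$\wt(H) \le 11 \wt(G)$. In particular, $P$~has a pointed pseudotriangulation of stretch less than~$42$.
\item Every connected unit disk graph has a pointed plane hop spanner whose edges have bounded length.
\item For each~$\alpha < \pi$, connected plane $\alpha$-graphs can be forced to have linear stretch and edges of linear length. Pointed graphs can be forced to have stretch at least~$1+\sqrt{3}$.
\end{enumerate}

We do not determine the optimal stretch for~$\alpha = \pi$, which lies between~$1+\sqrt{3}$ and~$42$, and our construction does not bound the vertex degrees. Large angles in other families of plane graphs are studied in~\cite{Aichholzer}.


\section{Rubber bands}
\label{sec:rubberBands}

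In this section, we describe families of curves which run along the edges of a plane graph, and we pull them tight. Several curves may use the same edge or visit the same point. To record their relative positions, we surround each point~$v \in P$ by a small disk~$B_v$ centered at~$v$.

Consider a plane graph on~$P$. Replace each edge~$uv$ by finitely many parallel \defn{tracks}, which run very close to~$uv$ from the circle~$\partial B_u$ to the circle~$\partial B_v$. The endpoints of the tracks are called \defn{ports}. In each disk~$B_v$, draw simple arcs of two kinds:
\begin{itemize}
\item \defn{ends}, which join a port to the center~$v$, and
\item \defn{passages}, which join two ports and avoid~$v$.
\end{itemize}
Each port must belong to exactly one arc, the arcs meet~$\partial B_v$ only at their ports, and they are pairwise disjoint except that the ends share~$v$. Gluing tracks and arcs at the ports produces curves, called \defn{strands}. We say that they form a \defn{strand system} if each of them joins two distinct points of~$P$. Only the cyclic order of the ports matters: we allow ourselves to move ports along their circle without changing this order, dragging the arcs with them.

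The \defn{support} of a strand system is the plane graph formed by the edges carrying at least one track. Each strand follows a walk in the support, and its \defn{length} is the Euclidean length of this walk. A strand with a single track is \defn{straight}.

A passage cuts~$B_v$ into two parts. Its \defn{cap} is the part not containing~$v$. If its ports belong to the edges~$vu$ and~$vw$, its \defn{angle} is the angle between~$vu$ and~$vw$ measured on the side of the cap. When~$u = w$, the angle is~$0$ if the cap borders the short arc of~$\partial B_v$ between the two ports, and~$2\pi$ otherwise. By general position, the angle is never~$\pi$. The passage is \defn{slack} if its angle is less than~$\pi$, and \defn{taut} otherwise.

An arc contained in a cap cannot be an end, so it is a passage with a smaller cap. Taking a cap which is minimal for inclusion, we obtain the following observation.
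\begin{enumerate}
\item[($\star$)] For each passage in~$B_v$, there is a passage in~$B_v$ whose angle is no larger and whose cap contains no other arc. No edge of the support leaves~$v$ strictly inside the angle of the latter passage.
\end{enumerate}

Finally, a strand system is \defn{tame} if each point~$v \in P$ satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item there are at most two ends at~$v$, or
\item there are two straight strands~$va$ and~$vb$ with~$a \ne b$ such that, in the cyclic order around~$v$, all other ends lie between these two on the side of the convex angle~$avb$.
\end{enumerate}
No condition is imposed on the passages.

\begin{proposition}
\label{prop:tightening}
For any tame strand system~$\cS$, there is a strand system with pointed support whose strands correspond bijectively to those of~$\cS$, with the same endpoints and no greater lengths.
\end{proposition}

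\begin{proof}
Consider all tame strand systems, on all plane graphs on~$P$, whose strands correspond to those of~$\cS$ with the same endpoints and no greater lengths. There are finitely many walks of bounded length between points of~$P$, so we can choose such a system~$\cS'$ of minimal total length. Let~$H$ be its support.

We claim that~$\cS'$ has no slack passage. Otherwise, ($\star$) gives a slack passage, in some disk~$B_v$, whose cap contains no other arc. Let~$vu$ and~$vw$ be the edges of its ports. We shorten its strand, distinguishing two cases.

\medskip
(1) Assume that~$u = w$, so that the angle is~$0$. The two tracks attached to the passage are neighbors, so their ports on~$\partial B_u$ are consecutive. Since the strand joins two distinct points, the two arcs of~$B_u$ at these ports are distinct and are not both ends. Delete the passage and the two tracks. Join these two arcs along the short piece of~$\partial B_u$ between their ports, pushed slightly into~$B_u$. This gives a strand system in which the strand is shorter by~$2|uv|$.

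\medskip
(2) Assume that~$u \ne w$. Let~$T$ be the triangle~$uvw$, and let~$K$ be the convex hull of~$u$, $w$ and the points of~$P$ interior to~$T$. Let~$u = x_0, x_1, \dots, x_k = w$ be the boundary chain of~$K$ facing~$v$. It is the segment~$uw$ if no point of~$P$ is interior to~$T$. Let~$R$ be the polygon bounded by this chain and by the edges~$uv$ and~$vw$.

No edge of~$H$ meets the interior of~$R$. Indeed, let~$f$ be an edge of~$H$ meeting the interior of~$T$. It is not incident to~$v$ by~($\star$), and it crosses neither~$uv$ nor~$vw$. Each endpoint of the segment~$f \cap T$ is therefore a point of the side~$uw$ or a point of~$P$ interior to~$T$. Hence~$f \cap T \subseteq K$. In particular, $H$~remains plane when we add the edges~$x_{i-1}x_i$.

Delete the passage and its two tracks, which are the tracks of~$uv$ and~$vw$ closest to~$R$. Add one track to each edge~$x_{i-1}x_i$, closer to~$R$ than its existing tracks. The angle of~$R$ at~$u$ contains no edge, so the new port on~$\partial B_u$ has the same position in the cyclic order as the deleted one. We attach to it the arc of the deleted port, and we do the same at~$w$. For~$0 < i < k$, the two new ports on~$\partial B_{x_i}$ are consecutive across the angle of~$R$ at~$x_i$. We join them by a passage running in this angle close to~$\partial B_{x_i}$. This gives a strand system in which the walk~$u,v,w$ is replaced by the convex chain~$x_0, \dots, x_k$, which is strictly shorter.

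\medskip
Both operations leave the straight strands untouched, and preserve the number and the cyclic order of the ends at each point. The new system is thus tame, which contradicts the minimality of~$\cS'$ and proves the claim.

Consider now a point~$v \in P$. If~$B_v$ contains a passage, then the passage given by~($\star$) is taut, so that~$v$ has an angle larger than~$\pi$ containing no edge of~$H$. Otherwise, every edge of~$H$ at~$v$ carries an end at~$v$. By tameness, either there are at most two such edges, or they all lie in a convex angle. Thus~$H$ is pointed.
\end{proof}

Note that a straight strand remains straight in Proposition~\ref{prop:tightening}, since any other walk with the same endpoints is longer.

\begin{remark}
Pulling curves tight among point obstacles is a classical tool in homotopic routing. It appears in the rubber band equivalents of C.~Leiserson and F.~Maley~\cite{LeisersonMaley} and in the work of J.~Hershberger and J.~Snoeyink~\cite{HershbergerSnoeyink}, and it is well known that disjoint curves do not cross after tightening, see for instance~\cite{EfratKobourovLubiw}. The link with pointedness is not new either. It is used for geodesics inside a face in the proof of~\cite[Theorem~2.6]{RoteSantosStreinu}, and A.~Bapat, A.~Deopurkar and A.~Licata relate tightened simple curves to pointed pseudotriangulations in~\cite{BapatDeopurkarLicata}. What we need in addition is condition~(ii), which lets arbitrarily many curves meet at one point.
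\end{remark}


\section{Funnels}
\label{sec:funnels}

This section turns a plane graph~$G$ on~$P$ into a tame strand system. A \defn{funnel} is a star~$F$ in~$G$ with at least two edges, all contained in a wedge of angle less than~$\pi$ at its center. This center is the \defn{hub} of~$F$. We also choose one of the two extreme edges of~$F$ and call its leaf the \defn{tip} of~$F$. The \defn{radius}~$r(F)$ is the length of the longest edge of~$F$. By general position, every path with two edges is a funnel.

A \defn{funnel decomposition} of~$G$ consists of
\begin{itemize}
\item a family of vertex-disjoint funnels,
\item a spanning forest of~$G$ in which each tree contains exactly one vertex of the funnels, called its \defn{root}, and
\item a matching of~$G$, whose edges are called \defn{frozen}, such that a frozen edge incident to the hub or to the tip of a funnel is an edge of this funnel.
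\end{itemize}
For~$p \in P$, let~$F$ be the funnel containing the root of the tree of~$p$. We write~$h(p)$ for the hub of~$F$. The \defn{depth}~$D(p)$ is~$3r(F)$ plus the length of the path from~$p$ to its root in the forest.

The rerouting uses a single operation. Let~$\sigma$ be a straight strand from~$p$ to~$p'$. Let~$\gamma$ be another strand with an end at~$p$ which is next to~$\sigma$ in the cyclic order of the ends at~$p$, and whose other end is not at~$p'$. To \defn{slide} this end along~$\sigma$, we stop~$\gamma$ just before~$p$, turn around~$p$ through the sector between~$\gamma$ and~$\sigma$ containing no other end, and follow~$\sigma$ closely on this side until~$p'$. This creates no crossing. The end of~$\gamma$ at~$p$ becomes a passage, and~$\gamma$ gains a track on~$pp'$ and an end at~$p'$ next to~$\sigma$. Its length increases by~$|pp'|$.

\begin{proposition}
\label{prop:funnels}
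For any funnel decomposition of~$G$, there is a pointed plane graph~$H$ on~$P$, containing the funnels and the frozen edges, such that
\begin{enumerate}[(a)]
\item $d_H(p,q) \le |pq| + 2D(p) + 2D(q)$ for each edge~$pq$ of~$G$, and
\item $H$ is a union of walks, at most one for each edge~$pq$ of~$G$. The walk associated to~$pq$ has length at most~$|pq| + D(p) + D(q)$, and has length~$|pq|$ if~$pq$ is frozen.
\end{enumerate}
\end{proposition}

\begin{proof}
Discard each edge~$pq$ with~$h(p) = h(q)$ which is neither frozen, nor in the forest, nor in a funnel. Regard the remaining edges as straight strands. We slide their ends in four steps, the last three being performed in each funnel, with hub~$m$ and tip~$a$.

\medskip
(1) Treat the vertices~$p$ which are not roots, children before parents. The strand~$\sigma$ from~$p$ to its parent is still straight. Slide along~$\sigma$ all ends at~$p$, except that of~$\sigma$ and that of the frozen edge at~$p$ if there is one. This is possible because at most one end besides that of~$\sigma$ has to stay: as long as some end remains to be moved, one such end is next to~$\sigma$.

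(2) Do the same at each leaf~$b \ne a$ of the funnel, with~$\sigma = bm$.

(3) Slide along~$ma$ all ends at~$m$ which lie between the two extreme edges of the funnel on the reflex side, always starting with the one next to~$ma$.

(4) Slide along~$am$ all ends at~$a$ except that of~$am$, always on the side of~$am$ which faces the convex angle of the funnel.

\medskip
The funnel edges are never moved. Neither are the frozen edges, by the condition on hubs and tips. We also check that no slide brings the two ends of a strand to the same point. An end only moves between vertices with the same value of~$h$, which settles the case of the edges~$pq$ with~$h(p) \ne h(q)$. Any other strand that moves comes from a forest edge. Its end at the child stays there, while its other end only visits proper ancestors of this child and funnel vertices.

After these steps, each vertex which is not a hub has at most two ends, and each hub satisfies condition~(ii) with the two extreme edges of its funnel. The strand system is therefore tame. Let~$H$ be the pointed plane graph given by Proposition~\ref{prop:tightening}. It contains the funnels and the frozen edges, since their strands are straight.

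An end which starts at~$p$ moves at most along the forest path from~$p$ to its root, and then at most three times along a funnel edge. It thus travels a distance at most~$D(p)$, which proves~(b). Moreover, it finishes at~$h(p)$, unless it belongs to a frozen edge, to a funnel edge, or to the edge from~$p$ to its parent.

Next, we show that~$d_H(p,h(p)) \le D(p)$ for all~$p \in P$. For a root, this holds because~$H$ contains the funnels. Otherwise, let~$p'$ be the parent of~$p$, so that~$D(p) = |pp'| + D(p')$. If~$pp'$ is frozen, it belongs to~$H$ and we conclude by induction. If not, its strand joins~$p$ to~$h(p)$ and has length at most~$|pp'| + D(p')$.

This proves~(a) when~$h(p) = h(q)$, and~(a) is clear when~$pq$ is frozen. In the remaining case, the strand of~$pq$ joins~$h(p)$ to~$h(q)$, and
\[
d_H(p,q) \le D(p) + \big( |pq| + D(p) + D(q) \big) + D(q). \qedhere
\]
\end{proof}

\begin{example}
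\label{exm:tripod}
Let~$G$ be the star joining the center~$m$ of an equilateral triangle to its vertices~$a,b,c$. It is not pointed at~$m$. Take the funnel~$\{ma, mb\}$ with tip~$a$, let~$mc$ be the only forest edge, and freeze nothing. Steps~(3) and~(4) turn the edge~$cm$ into the walk~$c,m,a,m$. It has a slack passage of angle~$2\pi/3$ at~$m$ and a taut passage of angle~$2\pi$ at~$a$. Tightening gives the walk~$c,a,m$, whose passage at~$a$ has angle~$11\pi/6$. The graph~$H$ is the path~$c,a,m,b$.
\end{example}

\begin{remark}
Groups of three points also serve as relays in the construction of R.~Aschner and M.~Katz~\cite{AschnerKatz}. There, the three wedges of a group together cover the plane, and edges may cross. Here, all connections to a funnel arrive in the wedge of its hub, if necessary after turning around its tip.
\end{remark}


\section{Spanners}
\label{sec:spanners}

To use Proposition~\ref{prop:funnels}, we need a funnel decomposition in which the depth of each vertex is at most a constant times the length of any non-frozen edge at this vertex. We construct it greedily.

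Let~$G$ be a connected plane graph on~$P$. Order its edges by increasing length, breaking ties once and for all. For~$p \in P$, let~$e(p)$ be the first edge incident to~$p$. Let~$f(p)$ be the first edge different from~$e(p)$ which shares an endpoint with~$e(p)$. It exists since~$G$ is connected and~$n \ge 3$. The \defn{hook} of~$p$ is the funnel~$F_p = \{e(p), f(p)\}$, whose tip is the endpoint of~$e(p)$ not in~$f(p)$. We write~$r_p = r(F_p)$. We freeze the edges~$pq$ such that~$e(p) = e(q) = pq$. They form a matching, and we have the following two properties.
\begin{enumerate}[(H1)]
\item A frozen edge incident to the hub or to the tip of~$F_p$ is an edge of~$F_p$.
\item If~$pq$ is a non-frozen edge of~$G$, then~$r_p \le |pq|$.
\end{enumerate}
To see this, write~$e(p) = pp'$. If~$pp'$ is frozen, it is the only frozen edge at the hub or at the tip, since these two vertices are its endpoints. If~$pp'$ is not frozen, then~$e(p')$ precedes~$pp'$, and hence all edges at~$p$. Thus~$f(p) = e(p')$, the tip is~$p$ and the hub is~$p'$. A frozen edge at one of these vertices can only be~$e(p)$ or~$e(p')$, which proves~(H1). For~(H2), if~$pq \ne e(p)$, then neither~$e(p)$ nor~$f(p)$ comes after~$pq$. If~$pq = e(p)$, we have just seen that~$f(p)$ precedes~$pq$.

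\begin{theorem}
\label{thm:general}
For any connected plane graph~$G$ on~$P$, there is a pointed plane graph~$H$ on~$P$ such that
\[
d_H(p,q) \le 21 \, d_G(p,q) \quad \text{for all } p,q \in P, \qquad \text{and} \qquad \wt(H) \le 11 \wt(G).
\]
\end{theorem}

\begin{proof}
For a family~$\cF$ of funnels and a point~$p \in P$, set
\[
\Delta_\cF(p) = \min_{F \in \cF} \big( d_G(p,F) + 3r(F) \big),
\]
where~$d_G(p,F)$ is the distance in~$G$ from~$p$ to the nearest vertex of~$F$, and~$\Delta_\varnothing(p) = \infty$. Start with~$\cF = \varnothing$ and scan the points~$p$ by increasing~$r_p$. Add the hook~$F_p$ to~$\cF$ whenever~${\Delta_\cF(p) > 5r_p}$. From now on, $\cF$~denotes the final family and~$\Delta = \Delta_\cF$. Since~$p$ is a vertex of~$F_p$, we have
\[
\Delta(p) \le 5r_p \qquad \text{for all } p \in P.
\]

Suppose that~$F_p$ was added when~$p$ was scanned, and let~$x$ be one of its vertices. Then~${d_G(p,x) \le 2r_p}$. Each funnel~$F$ added earlier therefore satisfies
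\[
d_G(x,F) + 3r(F) \ge d_G(p,F) + 3r(F) - 2r_p > 3r_p \ge 3r(F).
\]
In particular~$x \notin F$, so that the funnels of~$\cF$ are vertex-disjoint. Since the funnels added later have radius at least~$r_p$, we also obtain~$\Delta(x) = 3r_p$.

If~$p$ belongs to no funnel of~$\cF$, choose a funnel attaining the minimum~$\Delta(p)$ and a shortest path from~$p$ to this funnel. Define the parent~$p'$ of~$p$ to be the next vertex on this path. Then~${\Delta(p') \le \Delta(p) - |pp'|}$. Following parents strictly decreases~$\Delta$, so this defines a spanning forest whose roots are the vertices of the funnels. By~(H1), we have a funnel decomposition of~$G$. Its depth function agrees with~$\Delta$ at the roots, and by induction along the forest,
\[
D(p) \le \Delta(p) \le 5r_p \qquad \text{for all } p \in P.
\]

By~(H2), each non-frozen edge~$pq$ of~$G$ now satisfies~$D(p) + D(q) \le 10|pq|$. Let~$H$ be the graph of Proposition~\ref{prop:funnels}. It contains the frozen edges, so~(a) gives~$d_H(p,q) \le 21|pq|$ for every edge~$pq$ of~$G$. Summing along a shortest path of~$G$ proves the first inequality. By~(b), $H$~is a union of walks, at most one of length at most~$11|pq|$ for each edge~$pq$ of~$G$. This proves the second.
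\end{proof}

We now apply this theorem to the Delaunay triangulation. We write~$\MST(P)$ for a Euclidean minimum spanning tree of~$P$.

\begin{theorem}
\label{thm:spanner}
Every finite planar point set~$P$ in general position has a pointed pseudotriangulation of stretch less than~$42$. Moreover, for any~$\varepsilon > 0$, it has a pointed plane graph of stretch less than~$42(1+\varepsilon)$ and of total length at most~$11(1+2/\varepsilon) \wt(\MST(P))$.
\end{theorem}

\begin{proof}
A Delaunay triangulation of~$P$ has stretch less than~$1.998$ by~\cite{Xia}. Theorem~\ref{thm:general} thus gives a pointed plane graph of stretch less than~$21 \cdot 1.998 < 42$. Adding edges does not increase distances, and a maximal pointed plane graph is a pointed pseudotriangulation~\cite[Theorem~2.6]{RoteSantosStreinu}.

For the second statement, we use a result of I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares~\cite{Althofer}: a connected planar graph~$G$ with positive edge weights has a spanning subgraph~$G'$ with~$d_{G'} \le (1+\varepsilon) \, d_G$, whose weight is at most~$1+2/\varepsilon$ times that of a minimum spanning tree of~$G$. We take for~$G$ a Delaunay triangulation, which contains~$\MST(P)$, and apply Theorem~\ref{thm:general} to~$G'$.
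\end{proof}

\begin{remark}
The weight bound cannot be required of a complete pseudotriangulation. Indeed, J.~Gudmundsson and C.~Levcopoulos showed in~\cite{GudmundssonLevcopoulos} that, for some point sets~$P$, all pseudotriangulations have total length~$\Omega(\log n) \cdot \wt(\MST(P))$.
\end{remark}


\section{Connection to unit disk graphs}
\label{sec:unitDisk}

The \defn{unit disk graph} of~$P$ joins all pairs of points at distance at most~$1$. A graph~$H$ on~$P$ is a \defn{$c$-hop spanner} of it if each such pair is joined in~$H$ by a path with at most~$c$ edges. As in~\cite{AschnerKatzMorgenstern, AschnerKatz}, the edges of~$H$ may be longer than~$1$, and we call their maximal length the \defn{range} of~$H$. A tight strand can have many edges, so Theorem~\ref{thm:spanner} does not bound the number of hops. We handle this with funnels having many leaves.

\begin{theorem}
\label{thm:hop}
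There are absolute constants~$c$ and~$\rho$ such that, if the unit disk graph of~$P$ is connected, then it has a pointed plane $c$-hop spanner of range at most~$\rho$.
\end{theorem}

\begin{proof}
Choose a grid of unit squares whose lines avoid~$P$. Call a square \defn{rich} if it contains at least three points of~$P$. In each rich square, consider the convex hull of these points, and join one of its vertices to all other points of the square. This gives disjoint funnels of radius at most~$\sqrt{2}$, which we call the \defn{stars}. The proof has three steps.

\medskip
(1) In any graph on~$P$ containing the stars, two vertices~$p,q$ joined by a path of length at most~$\ell$ are also joined by a path whose number of edges is bounded in terms of~$\ell$ only. Indeed, among the paths from~$p$ to~$q$ whose vertices lie in the squares meeting the disk of radius~$\ell$ around~$p$, take one with the fewest edges. Two points of a rich square are joined by at most two edges of its star. This path therefore has at most three vertices in each square.

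\medskip
(2) There are an absolute constant~$L$ and a plane graph~$G$ on~$P$, containing the stars and of range at most~$L$, such that~$d_G(p,q) \le L$ whenever~$|pq| \le 1$. For this, we use a theorem of P.~Bose and J.~M.~Keil~\cite{BoseKeil}: in the constrained Delaunay triangulation of~$P$ with respect to a set of non-crossing edges, any two points~$x,y \in P$ such that~$xy$ crosses none of these edges are at distance at most~$2.42 \, |xy|$. Let~$T$ be this triangulation for the edges of the stars.

Suppose that~$|pq| \le 1$. Let~$p'$ be the hub of the star containing~$p$ if there is one, and let~$p' = p$ otherwise. Define~$q'$ similarly. The convex hulls of the stars are disjoint convex polygons of perimeter at most~$4$, and neither~$p'$ nor~$q'$ is interior to any of them. The segment~$p'q'$ has length less than~$4$, so it meets a bounded number of these polygons. Going around each of them gives a curve of bounded length from~$p'$ to~$q'$ which avoids their interiors. A shortest such curve is a polygonal path with vertices in~$P$, and it crosses no edge of a star. Applying the theorem of Bose and Keil to its segments and adding the edges~$pp'$ and~$qq'$ if needed, we obtain~$d_T(p,q) \le L$ for an absolute constant~$L \ge \sqrt{2}$. We let~$G$ consist of the edges of~$T$ of length at most~$L$.

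\medskip
(3) The graph~$G$ is connected since the unit disk graph is. To the stars, add paths with two edges of~$G$ as long as the family remains vertex-disjoint, and choose the tips arbitrarily. Every vertex lies on a path with two edges of~$G$, and this path meets one of our funnels by maximality. Take a shortest path forest rooted at the vertices of the funnels, and freeze nothing. In this funnel decomposition, all depths are at most~$2L + 3L = 5L$.

The pointed plane graph~$H$ of Proposition~\ref{prop:funnels} contains the stars, has range at most~$11L$ by~(b), and satisfies~$d_H(x,y) \le 21L$ for each edge~$xy$ of~$G$ by~(a). If~$|pq| \le 1$, then Steps~(1) and~(2) give a path from~$p$ to~$q$ in~$G$ with a bounded number of edges. Hence~$d_H(p,q)$ is bounded by an absolute constant, and Step~(1) applied to~$H$ concludes the proof.
\end{proof}

\begin{remark}
The hop spanners of~\cite{AschnerKatzMorgenstern, AschnerKatz} have smaller angles but may have crossings. Those of N.~Catusse, V.~Chepoi and Y.~Vax\`es~\cite{CatusseChepoiVaxes} and of A.~Biniaz~\cite{Biniaz} are plane and have range at most~$1$, but come with no condition on the angles. Theorem~\ref{thm:hop} combines planarity with the smallest angle for which this is possible, as we show next.
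\end{remark}


\section{Lower bounds}
\label{sec:lowerBounds}

In this section, we show that the angle~$\pi$ cannot be lowered in Theorems~\ref{thm:spanner} and~\ref{thm:hop}. Fix~$\alpha < \pi$ and~$n \ge 3$. Place points~$p_1, \dots, p_n$ in this order on a circular arc, with~$|p_ip_{i+1}| = 1$. Choose the radius so large that~$|p_1p_n| > n-2$ and that the angle~$p_ip_jp_k$ exceeds~$\alpha$ for all~$i < j < k$. This set is in general position and its unit disk graph is connected.

\begin{proposition}
\label{prop:angle}
Every connected plane $\alpha$-graph on~$\{p_1, \dots, p_n\}$ has range and stretch larger than~$n-2$.
\end{proposition}

\begin{proof}
In such a graph~$H$, no vertex has both a neighbor of smaller index and a neighbor of larger index. A crossing-free cycle on points in convex position visits its vertices in their cyclic order, and would contain such a vertex. Thus~$H$ is a tree.

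Let~$p_j$ be the neighbor of~$p_1$ of largest index. If~$j < n$, then connectivity gives an edge~$p_ip_k$ with~$i \le j < k$. The choice of~$j$ excludes~$i = 1$, the angle condition excludes~$i = j$, and for~$1 < i < j$ this edge crosses~$p_1p_j$. Hence~$j = n$, and~$H$ contains the edge~$p_1p_n$, of length larger than~$n-2$. Deleting this edge separates~$p_1$ from~$p_n$, and therefore separates~$p_i$ from~$p_{i+1}$ for some~$i$. For this index, $d_H(p_i,p_{i+1}) \ge |p_1p_n| > n-2$.
\end{proof}

Together with Theorem~\ref{thm:spanner}, this proves that plane $\alpha$-graphs of uniformly bounded stretch exist on all point sets in general position if and only if~$\alpha \ge \pi$.

Finally, consider the four points of Example~\ref{exm:tripod}, with~$|ma| = 1$. A pointed graph on them misses one of the three edges at~$m$, say~$mc$. Any other path from~$m$ to~$c$ has length at least~$1+\sqrt{3}$. The constant~$42$ in Theorem~\ref{thm:spanner} therefore cannot be lowered below~$1+\sqrt{3} \approx 2.73$. In the worst case, pointed pseudotriangulations thus need strictly larger stretch than triangulations.


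\end{document}
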